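\documentclass[11pt]{amsproc}
\usepackage{amssymb,amscd}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\lin}{\text{---}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[subsection]{Remarks}
\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}

\title[Minimal weights and elliptic singularities]
{Minimal weights and log canonical thresholds of hypersurface
elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
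\begin{abstract}
Let $F\subset\CC^3$ be an elliptic singularity which is not log
canonical. Prokhorov proved that, apart from five types of $F$, a
unique divisor computes the log canonical threshold, and that this
divisor is a klt log Enriques surface. We give a short proof which
uses neither the classification of elliptic singularities nor the
Minimal Model Program. It also shows that the divisor always comes
from a weighted blowup.
\end{abstract}
\maketitle

\section{Introduction}
This note gives a short proof of Prokhorov's results \cite{P1}
attaching log Enriques surfaces to elliptic singularities
$\{f=0\}\subset\CC^3$. Among all local coordinates and all weights
$w=(w_1,w_2,w_3)$, we choose those which minimize the ratio of
$w_1+w_2+w_3$ to the weighted order of $f$. The minimum turns out to
be the log canonical threshold. If it is less than $1$, only one
divisor computes it, unless the leading term of $f$ defines a surface
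with a line of cusps. Such a line forces the monomials $z^3$ and
$x^2y^2$ to appear, and this accounts for all the exceptions.

The two statements to be proved are as follows. The terminology and
the names of the graphs are explained in Section~\ref{sect-prelim}.

\begin{theorem}[{\cite[Theorem~1.1]{P1}}]
\label{main1}
Let $F=\{f=0\}\subset\CC^3$ have an elliptic singularity at the
origin, with log canonical threshold $c$. Then we are in one of three
cases:
\begin{enumerate}
\item
$c=1$, and $F$ is log canonical;
\item
$c=5/6$, the multiplicity of $f$ is $3$, its cubic part is the cube of
a linear form, and the dual graph of the minimal resolution of $F$ is
one of
\[
2\mathrm{A}_{1*o}\mathrm{A}_{4*o},\quad
2\mathrm{A}_{1*o}\mathrm{E}_{6o},\quad
2\mathrm{A}_{4*o},\quad
\mathrm{A}_{4*o}\mathrm{E}_{6o},\quad
2\mathrm{E}_{6o};
\]
\item
$(\CC^3,cF)$ is exceptional: precisely one exceptional divisor $S$
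over $\CC^3$ satisfies $a(S,cF)=-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{P1}}]
\label{main2}
In case {\rm (iii)} of Theorem~\ref{main1} the following hold.
\begin{enumerate}
\item
There is exactly one blowup $\varphi\colon Y\to\CC^3$ with exceptional
divisor $S$ such that $Y$ is $\QQ$-factorial and $\rho(Y/\CC^3)=1$.
\item
The pair $(Y,S+cF_Y)$ is plt, where $F_Y$ denotes the proper transform
of $F$.
\item
$S$ is a normal projective surface, $\Delta:=\Diff_S(cF_Y)$ is a
boundary, $(S,\Delta)$ is klt, and $K_S+\Delta\equiv0$. In other
words, $(S,\Delta)$ is a klt log Enriques surface.
\item
If $c=1-1/m$ for an integer $m$, there is a commutative square
\[
\begin{CD}
Y'@>\psi>>Y\\
@V{\varphi'}VV@VV{\varphi}V\\
X'@>\pi>>\CC^3
\end{CD}
\]
in which $\pi$ is a $\muu_m$-cover branched along $F$, $X'$ is a
hypersurface simple $K3$ singularity, and $\varphi'$ extracts the only
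divisor $S'$ over $X'$ with $a(S',0)=-1$. The threefold $Y'$ is
terminal, and $(Y',S')$ is canonical of index $1$. The surface $S'$ is
a $K3$ surface with Du Val singularities, and $\psi$ restricts to a
ramified $\muu_m$-cover $S'\to S$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item
The only earlier proof known to us is the original one. It depends on
the three-dimensional Log Minimal Model Program, through
\cite[Prop.~1.3]{P2}, on the structure theorem of Reid and Laufer
\cite{R}, \cite{L}, and on Laufer's lists of graphs and equations.
When the cubic part of $f$ has a double factor, thirteen types from
these lists have to be checked one by one. None of this is needed
here. The general facts that we use are collected in \ref{facts}.
\item
We obtain slightly more: in suitable coordinates $c$ is always computed
by a weighted blowup (Corollary~\ref{cor}). In particular $S$ is a
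weighted projective plane. In \cite[\S5]{P1} this is observed, by
computation, for Laufer's sample equations.
\item
The idea of reading the threshold from weights in well-chosen
coordinates is Varchenko's, for plane curves \cite{V}; see also
\cite[Theorem~6.40]{KSC} and \cite{Pa}. Kuwata \cite{Ku} found the
thresholds $c\ge5/6$ of surfaces in $\CC^3$ by studying their
equations. Weighted plt blowups of nondegenerate hypersurfaces are
constructed in \cite{IP}; we assume no nondegeneracy.
\item
Three of our lemmas are essentially known, and we prove them for
completeness. Lemma~\ref{lem-lead} is a form of
\cite[Prop.~8.14]{K}. Lemma~\ref{lem-smooth} is a special case of
Ambro's seminormality theorem \cite{A}, proved by the argument of the
Koll\'ar--Shokurov connectedness lemma \cite[17.4]{Ut}.
Lemma~\ref{lem-adj} expresses the classical adjunction conditions
\cite{MT}. Inequality \eqref{eq-stable} is analogous to the
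semistability of the limit under an optimal one-parameter subgroup
\cite{RR}. The chart computation in \ref{graphs} follows
\cite[\S3]{P1}.
\end{enumerate}
\end{remarks}

Section~\ref{sect-prelim} fixes notation and contains two general
lemmas. Theorem~\ref{main1} is proved in Section~\ref{sect-T1}, where
the main step is Proposition~\ref{prop-cusp}. Theorem~\ref{main2} is
deduced in Section~\ref{sect-T2}.

\section{Preliminaries}
\label{sect-prelim}
We work over $\CC$ and follow \cite{KM} for discrepancies and for the
terms lc, klt and plt. Statements about $F$ refer to a neighborhood of
the origin.

\begin{definition}
A normal surface singularity $F$ with minimal resolution
$\mu\colon\tilde F\to F$ is \emph{elliptic} if
$R^1\mu_*\OO_{\tilde F}$ has length one. The \emph{log canonical
threshold} of a divisor $F$ on a smooth variety $X$ is the largest
$\lambda$ for which $(X,\lambda F)$ is lc.
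\end{definition}

For a plane curve the threshold is $1$ at a smooth point or a node,
and $5/6$ at an ordinary cusp.

\begin{definition}[see \cite{P1}, \cite{IW}]
A \emph{simple $K3$ singularity} is an isolated Gorenstein threefold
singularity $X$, lc but not klt, such that every lc pair $(X,D)$ with
$D$ a boundary has at most one divisor of discrepancy $-1$.
\end{definition}

\subsection{Graphs}
\label{names}
The graphs in Theorem~\ref{main1}(ii) are formed from the pieces below
by identifying their vertices $\circ$. The names are those of
\cite{L}. Here $\circ$ is a smooth rational $(-3)$-curve and each
$\bullet$ is a smooth rational $(-2)$-curve.
\[
\setlength{\arraycolsep}{1pt}
\begin{array}{c@{\qquad}c@{\qquad}c}
\begin{array}[t]{ccccc}
\circ&\lin&\bullet&\lin&\bullet
\end{array}
&
\begin{array}[t]{ccccccccc}
\bullet&\lin&\bullet&\lin&\bullet&\lin&\bullet&\lin&\bullet\\
&&|\\
&&\circ
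\end{array}
&
\begin{array}[t]{ccccccccccc}
\circ&\lin&\bullet&\lin&\bullet&\lin&\bullet&\lin&\bullet&\lin&\bullet\\
&&&&&&|\\
&&&&&&\bullet
\end{array}
\\
\mathrm{A}_{1*o}&\mathrm{A}_{4*o}&\mathrm{E}_{6o}
\end{array}
\]

\subsection{Weights}
A \emph{weight} is a system of local analytic coordinates $x,y,z$ at
$0\in\CC^3$ together with a triple $w=(w_1,w_2,w_3)$ of positive
rational numbers. Put $|w|=w_1+w_2+w_3$. We write $w(f)$ for the least
value of $iw_1+jw_2+kw_3$ over the monomials $x^iy^jz^k$ of $f$, and
$f_w$ for the sum of the terms on which it is attained. For a
polynomial the same notation makes sense for any triple in $\QQ^3$.

Scale $w$ to be a primitive integer vector. Let
$\varphi\colon Y\to\CC^3$ be the weighted blowup and
$S\simeq\PP(w_1,w_2,w_3)$ its exceptional divisor. The orders of $f$
and of $dx\wedge dy\wedge dz$ along $S$ are $w(f)$ and $|w|-1$. So for
$F=\{f=0\}$,
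\begin{equation}
\label{eq-pull}
\varphi^*(K_{\CC^3}+\lambda F)=
K_Y+\bigl(1-|w|+\lambda w(f)\bigr)S+\lambda F_Y.
\end{equation}

Analytic coordinates cause no difficulty. The morphism $\varphi$ is
the blowup of an ideal of finite colength, so it is algebraic. If $f$
has an isolated critical point, then by finite determinacy it becomes
a polynomial after a coordinate change which agrees with the identity
to high order. Such a change affects neither $f_w$ nor $\varphi$.

\subsection{Standard facts}
\label{facts}
Besides adjunction and the basic properties of Du Val points, we use
the following.
\begin{itemize}
\item[(a)]
\emph{Vanishing} \cite[2.68]{KM}. Let $p\colon V\to X$ be projective
and birational, with $V$ smooth. Let $D$ be an integral divisor
numerically equivalent over $X$ to $K_V+\Theta$, where $\Theta$ has
simple normal crossing support and coefficients in $[0,1)$. Then
$R^1p_*\OO_V(D)=0$.
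\item[(b)]
\emph{Inversion of adjunction} \cite[5.50]{KM}. Let $H$ be a smooth
prime divisor on a smooth variety $V$, and let $B\ge0$ be a
$\QQ$-divisor whose support does not contain $H$. If $(H,B|_H)$ is lc
(resp.\ klt), then $(V,H+B)$ is lc (resp.\ plt) near $H$.
\item[(c)]
\emph{Finite covers} \cite[5.20]{KM}. Let $\psi\colon Y'\to Y$ be a
finite surjection of normal varieties with
$K_{Y'}+B'=\psi^*(K_Y+B)$. Then $(Y',B')$ is lc (resp.\ plt) if and
only if $(Y,B)$ is.
\item[(d)]
\emph{Duality} \cite[4.45]{KM}. For a resolution
$\mu\colon\tilde F\to F$ of a normal surface singularity,
$\omega_F/\mu_*\omega_{\tilde F}$ is dual to $R^1\mu_*\OO_{\tilde F}$.
\item[(e)]
\emph{Recognition of Du Val points} \cite[4.25]{KM}. An isolated
singularity $\{f=0\}\subset\CC^3$ is Du Val if $w(f)<|w|$ for
$w=(1,1,1)$, $(1,1,2)$ and $(1,2,3)$ in all coordinate systems.
\end{itemize}

\begin{lemma}
\label{lem-lead}
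Let $f$ be a nonzero polynomial with $f(0)=0$, and let $F$ and $G$ be
the divisors of $f$ and $f_w$. Let $0<\lambda\le|w|/w(f)$, and suppose
that $(\CC^3,\lambda G)$ is lc (resp.\ klt) outside the origin. Then
$(Y,S+\lambda F_Y)$ is lc (resp.\ plt) near $S$, and
$(\CC^3,\lambda F)$ is lc at the origin.
\end{lemma}

\begin{proof}
The $x$-chart of $Y$ is the quotient of $\CC^3$ by an action of
$\muu_{w_1}$ which is free in codimension one. On this $\CC^3$ the
blowup is given by
\begin{equation}
\label{eq-chart}
(s,y,z)\longmapsto(s^{w_1},s^{w_2}y,s^{w_3}z).
\end{equation}
This map is \'etale for $s\ne0$ and pulls $f_w$ back to
$s^{w(f)}f_w(1,y,z)$. Hence $(\CC^2,\lambda C)$ is lc (resp.\ klt),
where $C=\{f_w(1,y,z)=0\}$. It pulls $f$ back to $s^{w(f)}\bar f$ with
$\bar f(0,y,z)=f_w(1,y,z)$, and $S$, $F_Y$ are given by $s=0$,
$\bar f=0$. The same holds in the other two charts. The first
assertion now follows from \ref{facts}(b) and (c), and the second from
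\eqref{eq-pull}.
\end{proof}

\begin{lemma}
\label{lem-smooth}
Let $\CC^*$ act on $\CC^3$ with positive weights, and let $(\CC^3,B)$
be an lc pair with $B\ge0$. Suppose that its non-klt locus $Z$ is a
finite union of closures of one-dimensional orbits. Then each of these
curves is smooth.
\end{lemma}

\begin{proof}
Let $\Gamma$ be one of them. Its normalization $\nu\colon\CC\to\Gamma$
is a bijection given by monomials, with $\nu(0)=0$. The other curves
meet $\Gamma$ only at the origin. Let $\tau\colon Z\to\CC$ be
$\nu^{-1}$ on $\Gamma$ and zero on the other curves.

On a log resolution $p\colon V\to\CC^3$ write
\[
p^*(K_{\CC^3}+B)=K_V+T+\Theta-A,
\]
where $T$ is the part with coefficient $1$, $\Theta$ is the fractional
part, and $A\ge0$ is integral and exceptional. Then $p(T)=Z$. On each
component of $T$ the function $\tau\circ p$ is regular: either the
component dominates $\Gamma$, and then $p$ factors through $\nu$ on
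it, or the function is constant. Since $T$ has simple normal
crossings, $\tau\circ p$ is regular on $T$. By \ref{facts}(a) we have
$H^1(V,\OO_V(A-T))=0$. So $\tau\circ p$, viewed as a section of
$\OO_T(A)$, lifts to $H^0(V,\OO_V(A))=\CC[x,y,z]$. Thus $\nu^{-1}$ is
a morphism.
\end{proof}

\section{Proof of Theorem~\ref{main1}}
\label{sect-T1}

\subsection{Notation}
Let $F=\{f=0\}$ be elliptic, with log canonical threshold $c$. The
homogeneous part of $f$ of degree $k$ is denoted by $f_k$. Put
\[
\gamma:=\inf_w\frac{|w|}{w(f)},
\]
where $w$ runs over all weights, in all coordinate systems. By
\eqref{eq-pull} we have $c\le\gamma$.

\begin{lemma}
\label{lem-adj}
Every weight satisfies $w(f)<|w|+\min w_i$. In particular,
$|w|/w(f)>3/4$.
\end{lemma}

\begin{proof}
Scale $w$ to be a primitive integer vector. Take a log resolution
$p\colon V\to\CC^3$ of $F$ on which $S$ appears, and let $F_V$ be the
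proper transform of $F$. Let $h$ be one of $x,y,z$, and put
$\eta=h\,dx\wedge dy\wedge dz/f$. By \ref{facts}(d) the module
$\omega_F/p_*\omega_{F_V}$ has length one, so $h$ annihilates it.
Hence the residue of $\eta$ is regular on $F_V$. Since
$R^1p_*\omega_V=0$, it is also the residue of a section $\eta'$ of
$\omega_V(F_V)$. The form $\eta-\eta'$ has no pole on $\CC^3$, hence
none on $V$. So $\eta$ has no pole along $S$, that is,
$w(h)+|w|-1-w(f)\ge0$.
\end{proof}

\begin{lemma}
\label{lem-min}
The infimum $\gamma$ is attained, and $3/4<\gamma\le1$.
\end{lemma}

\begin{proof}
As $F$ is not Du Val, \ref{facts}(e) gives a weight with
$|w|/w(f)\le1$. So $\gamma\le1$, and we are done if $\gamma=1$.

Otherwise fix a rational number $\gamma'$ with $\gamma<\gamma'<1$. The
infimum may be taken over weights with $w(f)\ge1$ and $|w|\le\gamma'$.
The Jacobian ideal of $f$ contains some power $\mathfrak m^N$ of the
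maximal ideal, and its elements have $w$-order at least
$w(f)-\max w_i\ge1-\gamma'$. Hence all $w_i\ge\delta:=(1-\gamma')/N$.
For such triples, the condition $w(f)\ge1$ depends only on which
monomials of degree less than $1/\delta$ occur in $f$. As the
coordinates vary, there are finitely many possibilities for this set
of monomials. So $\gamma$ is the infimum of $|w|$ over a finite union
of compact rational polytopes, and it is attained at a rational point.
Lemma~\ref{lem-adj} then gives $\gamma>3/4$.
\end{proof}

\subsection{A minimal weight}
\label{minimal}
Fix a weight $w$ attaining $\gamma$, and put
\[
d=w(f),\qquad g=f_w,\qquad G=\{g=0\}.
\]
Let $u\in\QQ^3$. For small rational $\varepsilon>0$ the triple
$w+\varepsilon u$ is positive, and the order of $f$ with respect to it
is $d+\varepsilon u(g)$. So the minimality of $w$ gives
\begin{equation}
\label{eq-stable}
|u|\ge\gamma\,u(g)\qquad\text{for all }u\in\QQ^3.
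\end{equation}
This remains true after any $w$-homogeneous change of coordinates.

\begin{lemma}
\label{lem-reduced}
The polynomial $g$ has no multiple factors.
\end{lemma}

\begin{proof}
Suppose that $P^2$ divides $g$, with $P$ irreducible. Then $P$ is
$w$-homogeneous. If $P$ has a linear term, we may take it as a
coordinate. For the corresponding unit vector $u$, inequality
\eqref{eq-stable} gives $1\ge2\gamma$, which is false.

So $P$ has no linear term. Order the variables so that
$w_1\le w_2\le w_3$. By Lemma~\ref{lem-adj},
\[
2w(P)\le d<2w_1+w_2+w_3\le2(w_1+w_3),
\]
so $P$ does not involve $z$. Since $x$ does not divide $P$, some $y^k$
with $k\ge2$ occurs in $P$. Then $w(g/P^2)\le d-4w_2<w_3$, so $g$ does
not involve $z$ either. This contradicts \eqref{eq-stable} for
$u=(0,0,-1)$.
\end{proof}

Let $t$ be the log canonical threshold of $G$ on
$\CC^3\setminus\{0\}$.

\begin{proposition}
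\label{prop-cusp}
Suppose that $t\le\gamma$ and $t<1$. Then $t=\gamma=5/6$, and in
suitable coordinates $f=z^3+f_4+f_5+\cdots$, where the quartic
$q=f_4(x,y,0)$ has a linear factor of multiplicity exactly two.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-lead} applied to $g$, the pair $(\CC^3,tG)$ is lc
everywhere. Its non-klt locus is $\CC^*$-invariant and contains a
point other than the origin. It lies in the singular locus of $G$,
which has dimension at most one by Lemma~\ref{lem-reduced}. So it is a
finite union of orbit closures. Choose one of these curves. It is
smooth by Lemma~\ref{lem-smooth}, so up to a permutation of the
variables it has $w$-homogeneous equations $y=\alpha x^k$,
$z=\beta x^l$. We change coordinates to make it the $x$-axis.

By \eqref{eq-chart}, the plane curve $C=\{g(1,y,z)=0\}$ has threshold
$t<1$ at the origin, so this point is singular and is not a node. Thus
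$g\in(y,z)^2$, and the part of $g$ quadratic in $y,z$ has zero
discriminant. The coefficients of this part are monomials in $x$. So,
up to exchanging $y$ and $z$, it equals $ax^i(y+bx^nz)^2$ with
$a,b\in\CC$ and $i,n\ge0$. After one more $w$-homogeneous change of
coordinates,
\[
g\equiv ax^iy^2\pmod{(y,z)^3}.
\]
We apply \eqref{eq-stable} three times, using $\gamma>3/4$.
\begin{itemize}
\item
For $u=(0,1,1)$ it gives $u(g)<3$. Hence $a\ne0$.
\item
For $u=(0,2,1)$ it gives $u(g)<4$. Hence some monomial $x^jz^3$ occurs
in $g$. So $C$ has an ordinary cusp, and $t=5/6$.
\item
For $u=(0,3,2)$ we have $u(g)=6$, so $\gamma\le5/6$. Hence
$\gamma=t=5/6$.
\end{itemize}

Scale $w$ so that $d=6$ and $|w|=5$. Then $w_1,w_2,w_3>1$ by
Lemma~\ref{lem-adj}. The equations
\[
iw_1+2w_2=6,\qquad jw_1+3w_3=6,\qquad w_1+w_2+w_3=5
\]
give $3i+2j=6$. If $(i,j)=(0,3)$, then $w_1+w_3=2$, which is
impossible. So $(i,j)=(2,0)$. Thus $x^2y^2$ and $z^3$ occur in $g$,
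and $w_3=2$, $w_1+w_2=3$. In particular $w_1,w_2<2$, so $z^3$ is the
only monomial of degree at most $3$ and weight at least $6$. Rescaling
$z$ gives $f=z^3+f_4+\cdots$.

If $w_1>w_2$, then $xy^3$ and $y^4$ have weight less than $6$, so they
do not occur in $q$. If $w_1\le w_2$, then $x^4$ and $x^3y$ have
weight at most $6$ and do not occur in $g$, so they do not occur in
$q$. Since $x^2y^2$ does occur, $x$ or $y$ is the required factor.
\end{proof}

\begin{corollary}
\label{cor}
We have $c=\gamma\le t$.
\end{corollary}

\begin{proof}
If $t<\gamma$, then $t<1$, contrary to Proposition~\ref{prop-cusp}. So
$\gamma\le t$, and Lemma~\ref{lem-lead} gives $c\ge\gamma$.
\end{proof}

If $c=1$, then $F$ is lc by adjunction, which is case (i) of
Theorem~\ref{main1}. If $c<t$, then $(Y,S+cF_Y)$ is plt by
Lemma~\ref{lem-lead}. By \eqref{eq-pull}, $S$ is then the only divisor
with $a(S,cF)=-1$, which is case (iii). Otherwise $t=\gamma=c<1$, and
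Proposition~\ref{prop-cusp} gives all of case (ii) except the graph.

\subsection{The five graphs}
\label{graphs}
Let $f$ and $q$ be as in Proposition~\ref{prop-cusp}. The roots of $q$
have multiplicities $(2,1,1)$ or $(2,2)$. Blow up the origin, and let
$E$ be the exceptional plane and $\bar F$ the proper transform of $F$.
Then $E|_{\bar F}=3L$, where $L$ is the line $z=0$. A linear change of
$x,y$ moves any given point of $L$ to $(1:0:0)$. There $\bar F$ has
the equation
\[
z^3+x\bigl(q(1,y)+\alpha z+\beta x+r\bigr)=0,
\qquad r\in(x,z)\cdot(x,y,z),
\]
where $\alpha$ and $\beta$ are the coefficients of $x^3z$ and $x^5$ in
$f$. So $\bar F$ is smooth away from the roots of $q$, and it has an
$A_2$ point at a simple root.

At a double root we may assume that $q(1,y)=y^2+\cdots$. If
$\alpha=\beta=0$, then $f$ has order $6$ for the weight $(1,2,2)$,
contrary to Lemma~\ref{lem-adj}. If $\alpha\ne0$, the leading term of
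the equation for the weight $(4,1,2)$ is $z^3+xy^2+\alpha xz$, and the
point has type $A_5$. If $\alpha=0$ and $\beta\ne0$, the leading term
for the weight $(6,3,4)$ is $z^3+xy^2+\beta x^2$, and the point has
type $E_6$.

Resolve these points minimally, and let $\tilde L$ be the proper
transform of $L$. Since $L$ is smooth, $\tilde L$ has intersection
number $1$ with the fundamental cycle of each point. So it meets an
end curve of $A_2$, or the end of a long arm of $E_6$. If it meets the
$k$-th curve of $A_5$, then $L$ has class $k$ in the local class group
$\ZZ/6$. As $3L$ is Cartier, $k$ is $2$ or $4$. The three types of
points therefore give the three pieces in \ref{names}.

Finally, $L^2=\frac13E\cdot L=-\frac13$ on $\bar F$. Resolving a point
lowers this number by the corresponding diagonal entry of the inverse
Cartan matrix. This entry is $\frac23$ for $A_2$, and $\frac43$ for
$A_5$ and $E_6$. In every case $\tilde L^2=-\frac13-\frac83=-3$, so we
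have obtained the minimal resolution of $F$. Multiplicities $(2,1,1)$
give the first two graphs of case (ii), and multiplicities $(2,2)$
give the other three. Theorem~\ref{main1} is proved.\qed

\section{Proof of Theorem~\ref{main2}}
\label{sect-T2}
Keep the notation of \ref{minimal}, with $w$ a primitive integer
vector, and let $\varphi\colon Y\to\CC^3$ be the weighted blowup. By
Corollary~\ref{cor} and \eqref{eq-pull}, its exceptional divisor has
discrepancy $-1$ for $(\CC^3,cF)$. So it is the divisor $S$ of
Theorem~\ref{main1}(iii), and
\[
K_Y+S+cF_Y=\varphi^*(K_{\CC^3}+cF).
\]
The uniqueness of $S$ gives (ii), and adjunction \cite[17.6]{Ut} gives
(iii). The variety $Y$ has quotient singularities, so it is
$\QQ$-factorial. Also $\rho(Y/\CC^3)=1$, because $S$ is a weighted
projective plane. On any blowup as in (i) the divisor $-S$ is
relatively ample. That blowup is therefore
$\operatorname{Proj}\bigoplus_{k\ge0}\{h\in\OO_{\CC^3}\mid
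\operatorname{ord}_Sh\ge k\}$, which proves (i).

Now let $c=1-1/m$. Then $e:=d/m=d-|w|$ is a positive integer. Put
$X'=\{v^m=f\}\subset\CC^4$. This is an isolated hypersurface
singularity, and the projection $\pi$ to $\CC^3$ satisfies
$K_{X'}=\pi^*(K_{\CC^3}+cF)$. Let $\varphi'\colon Y'\to X'$ be the
blowup with weights $(w_1,w_2,w_3,e)$. Its exceptional divisor
\[
S'=\{v^m=g\}\subset\PP:=\PP(w_1,w_2,w_3,e)
\]
is irreducible by Lemma~\ref{lem-reduced}. The $x$-, $y$- and
$z$-charts cover $Y'$. In the notation of Lemma~\ref{lem-lead}, the
first of them is $\{v^m=\bar f\}/\muu_{w_1}$, which is normal because
$\bar f$ is reduced; the others are similar. Forgetting $v$ defines a
$\muu_m$-cover $\psi\colon Y'\to Y$. In codimension one it is totally
ramified along $F_Y$ and \'etale elsewhere. Hence $S'=\psi^*S$, the
map $S'\to S$ is a $\muu_m$-cover ramified along $v=0$, and
\[
K_{Y'}+S'=\psi^*(K_Y+S+cF_Y)={\varphi'}^*K_{X'}\sim0.
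\]

By \ref{facts}(c) the pair $(Y',S')$ is plt. It has index $1$, so it
is canonical. Thus $X'$ is lc, and $S'$ is its only divisor of
discrepancy $-1$. As $S'$ lies over the origin, no boundary $D$ with
$(X',D)$ lc can pass through the origin. So $X'$ is a simple $K3$
singularity.

The variety $Y'$ is smooth outside the $\QQ$-Cartier divisor $S'$, and
$(Y',S')$ is canonical. Hence $Y'$ is terminal, and in particular
smooth in codimension two. By adjunction $S'$ is normal and klt with
$K_{S'}\sim0$, so its singularities are Du Val. Finally,
$H^1(\PP,\OO_\PP)=H^2(\PP,\OO_\PP(-d))=0$ gives $H^1(S',\OO_{S'})=0$.
So $S'$ is a $K3$ surface, and (iv) is proved.\qed

\end{document}
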